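\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathfrak K}
\newcommand{\Ham}{\mathfrak H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tD}{\tilde\Delta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\av}{av}

\title[A short proof of the small sphere limit]{A short proof of the small sphere limit of the quasi-local energy with anti de-Sitter reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

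\begin{document}

\begin{abstract}
P.-N. Chen showed that, on small cuts of the light cone of a point $p$, the quasi-local energy with anti de-Sitter reference is governed by the stress-energy tensor at $p$, and in vacuum by the Bel--Robinson tensor. We give a short, self-contained proof of both results. Up to an explicit quadratic term, the energy is the integral of a 2-form built from an $SO(3,2)$ connection. We evaluate this integral in the gauge that is parallel along the cone and then change gauge. No derivative of the curvature is computed. The proof gives the vacuum limit for every isometric embedding in Chen's class, and it supplies a normalizing factor that is missing from one of his formulas.
\end{abstract}

\maketitle

\section{Introduction}
Let $(N,g)$ be a 4-dimensional spacetime with stress-energy tensor $T$ and a negative cosmological constant. After scaling, $\Lambda=-3$ and the Einstein equation reads
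\[ R_{\alpha\beta}-\frac R2 g_{\alpha\beta}-3g_{\alpha\beta}=8\pi T_{\alpha\beta}. \]
Where $T$ vanishes, the role of an energy density is taken over by the Bel--Robinson tensor of the Weyl curvature $W$,
\begin{equation}\label{BR}
Q_{\mu\nu\alpha\beta}=W^{\rho}{}_{\mu}{}^{\sigma}{}_{\alpha}W_{\rho\nu\sigma\beta}+W^{\rho}{}_{\mu}{}^{\sigma}{}_{\beta}W_{\rho\nu\sigma\alpha}-\frac12 g_{\mu\nu}W_\alpha{}^{\rho\sigma\tau}W_{\beta\rho\sigma\tau},
\end{equation}
which is totally symmetric and traceless \cite{Bel,CK}.

A standard test of a quasi-local energy is to shrink the surface to a point $p$. The leading term should be given by $T$ at $p$, or by $Q$ at $p$ in vacuum. This has been examined for the Hawking, Brown--York and Liu--Yau energies in \cite{BLY,FST,HS,JW,Yu}; see \cite{Sz2} for a survey. For the Wang--Yau energy \cite{WY} the limit was found by Chen, Wang and Yau \cite{CWY1}. The same authors defined an energy with reference in the anti-de Sitter (AdS) space \cite{CWY2}, and its limit is the subject of Theorems 7.1 and 12.1 of Chen's paper \cite{Chen}. The vacuum proof in \cite{Chen}, which is the only one we know, expands the null structure equations until second derivatives of $W$ appear. It then solves the isometric embedding equation and evaluates three integrals separately, drawing on a number of computations from \cite{CWY1}.

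In this article we replace these computations by three steps.

\medskip
1) An isometric embedding determines a gauge for the $SO(3,2)$ Cartan connection of $N$. Apart from one explicit term, the energy is the integral of a 2-form that makes sense in any gauge. The cosmological constant is absorbed by the connection.

2) In the gauge that is parallel along the light cone, one integration by parts expresses this integral through $T$ and $Q$.

3) The two gauges differ by $O(r^2)$, where $r$ is the radius of the sphere. The effect on the integral is of order $r^5$, and its coefficient is algebraic in the leading terms of the connection and of the gauge transformation. Thus it is negligible in the presence of matter, and in vacuum it is an elementary integral over $S^2$.
\medskip

One formula of \cite{Chen} needs a correction. Let $Ae_0+C$ be the value of the observer Killing field at the center of the reference spheres, and let $\cE_{ij}=W_{0i0j}$ at $p$. For the optimal embedding we obtain
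\begin{equation}\label{intro}
\lim_{r\to0}r^{-5}E=\frac1{90}\Big[Q(e_0,e_0,e_0,Ae_0+C)+\frac{A^2-|C|^2}{2A}|\cE|^2\Big].
\end{equation}
Part (1) of \cite[Theorem 12.1]{Chen} has $1$ in place of $A^2-|C|^2$. The two numbers agree for the Minkowski reference, but an AdS observer may have $A^2-|C|^2>1$, and then the formula in \cite{Chen} fails unless $\cE=0$. Part (2) of that theorem, on the infimum of the energy, and Theorem 7.1 hold as stated, and we prove them in full.

The tools in the first two steps are known. The connection is the one used by MacDowell and Mansouri \cite{MM}. The 2-form is the AdS version of the tetrad, or Nester--Witten, superpotential, and Lemma \ref{flux} is a form of Sparling's identity. Integrating that identity over a light cone is an established method for spinorial energies, see Szabados \cite{Sz1} and the references there. That a radially parallel frame produces $Q$ is shown in \cite{SN}. Liu and Yu \cite{LY} related the Wang--Yau energy to the Chen--Nester--Tung Hamiltonian, which is a difference of connections as in step 1), and a different integral identity for the energy appears in \cite{CWY3}. What we add is the comparison of gauges in step 3), which carries these tools over to the energy of \cite{CWY2}.

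Sections 2 to 4 contain the definitions, some linear algebra, and the existence of the embeddings. Section 5 introduces the Hamiltonian of a gauge and computes its change, and Section 6 treats the radial gauge. The limit with matter, Theorem \ref{matter}, follows in Section 7. We compute the vacuum Hamiltonian in Section 8 and deduce the vacuum limit, Theorem \ref{vacuum}, in Section 9.

\section{The AdS space and its observers}
Let $e_0,e_1,e_2,e_3,o$ be an orthonormal basis of $\R^{3,2}$ in which $e_0$ and $o$ are timelike, and let $y^0,\dots,y^4$ be the corresponding coordinates. The AdS space is the quadric $\langle y,y\rangle=-1$. Its tangent space at $o$ is $\R^{3,1}=\R e_0\oplus\R^3$. We take $e_0$ to be future directed and $(e_0,e_1,e_2,e_3)$ to be positive. We identify bivectors with elements of $\mathfrak{so}(3,2)$ by $(U\wedge V)y=\langle U,y\rangle V-\langle V,y\rangle U$. The Killing fields are the maps $y\mapsto\K y$ with $\K\in\mathfrak{so}(3,2)$, and we always write
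\[ \xi=\K o=Ae_0+C,\qquad C\in\R^3. \]
An \emph{observer} is a future timelike, hypersurface-orthogonal Killing field $T_0$ normalized by $\min(-\langle T_0,T_0\rangle)=1$. Evaluating at $o$ gives
\begin{equation}\label{observer}
A\ge\sqrt{1+|C|^2}.
\end{equation}
The static field $e_0\wedge o$ and its images under isometries are observers. Hence every $\xi$ in the set $\mathbb H^3$ of future unit timelike vectors comes from an observer, namely $\xi\wedge o$. Strict inequality also occurs in \eqref{observer}: the observer $e_0\wedge(\cosh s\,o+\sinh s\,e_1)$ has $\xi=\cosh s\,e_0$.

We describe $k\in\mathfrak{so}(3,1)$ by its boost and rotation vectors, $k=(b,\omega)$, so that
\[ k(te_0+y)=(b\cdot y)e_0+tb+\omega\times y\qquad(y\in\R^3). \]
Its Hodge dual is $k^*=(\omega,-b)$. This operation does not depend on the positive frame, and $k^{**}=-k$, $[k,k^*]=0$. For $\K,k\in\mathfrak{so}(3,2)$ and $V\in\R^{3,2}$, define an $SO(3,2)$-invariant triple product by
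\[ \K\wedge k\wedge V=\{\K,k,V\}\;o\wedge e_0\wedge e_1\wedge e_2\wedge e_3. \]

\begin{lemma}
If $y$ lies in the AdS space, $ky=0$ and $V\perp y$, then
\begin{equation}\label{triple}
\{\K,k,V\}=\langle\K y,k^*V\rangle,
\end{equation}
where the dual is taken in $y^\perp$. If $(n,\nu,X_1,X_2)$ is a positive orthonormal frame with $n$ future timelike, and $k_1,k_2\in\mathfrak{so}(3,1)$, then
\begin{equation}\label{frameid}
k_1^*X_2-k_2^*X_1=\sum_{a=1}^2\big[\langle k_a\nu,X_a\rangle n-\langle k_an,X_a\rangle\nu-\langle k_a\nu,n\rangle X_a\big].
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{triple} we may take $y=o$. Only the part $\xi\wedge o$ of $\K$ contributes, and $\xi\wedge k\wedge V=-\langle\xi,k^*V\rangle e_0\wedge e_1\wedge e_2\wedge e_3$, as one sees from $k=e_1\wedge e_2=(0,e_3)$ and $k=e_3\wedge e_0=(e_3,0)$. For \eqref{frameid}, write $k_a=(b_a,\omega_a)$ in the given frame. The left side is $(\omega_1\cdot X_2-\omega_2\cdot X_1)n-b_1\times X_2+b_2\times X_1$, which expands to the right side.
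\end{proof}

\section{The quasi-local energy}
We recall the definitions from \cite{CWY2}. Let $\Sigma\subset N$ be a spacelike 2-sphere with induced metric $\sigma$ and spacelike mean curvature vector $H$. Put $\nu=-H/|H|$, let $n$ be the future unit normal orthogonal to $\nu$, and let $\alpha_H=\langle\nabla^N\nu,n\rangle$. An isometric embedding $Y$ of $\Sigma$ into the AdS space has corresponding data $H_0,\nu_0,n_0,\alpha_{H_0}$. We identify 1-forms on $\Sigma$ with vector fields. Along $Y$, decompose an observer as
\[ T_0=T_0^\top+t_nn_0+t_\nu\nu_0,\qquad\text{and set}\quad \ell^2=t_n^2-t_\nu^2,\quad\delta=\dv_\sigma T_0^\top. \]
With $F(s)=\sqrt{\ell^2s^2+\delta^2}-\delta\sinh^{-1}\frac{\delta}{\ell s}$, the quasi-local energy is given by
\begin{equation}\label{energy}
8\pi E(\Sigma,Y,T_0)=\int_\Sigma\big[F(|H_0|)-F(|H|)+(\alpha_{H_0}-\alpha_H)(T_0^\top)\big]d\Sigma.
\end{equation}
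It is unchanged when one isometry is applied to both $Y$ and $T_0$. The energy and momentum densities are
\begin{equation}\label{fj}
f=\frac{\sqrt{\ell^2|H_0|^2+\delta^2}-\sqrt{\ell^2|H|^2+\delta^2}}{\ell^2},\qquad
j=-fT_0^\top+\nabla\sinh^{-1}\frac{f\delta}{|H_0||H|}-\alpha_{H_0}+\alpha_H.
\end{equation}

The Killing equation gives $\delta=\langle T_0,H_0\rangle=-t_\nu|H_0|$, so
\begin{equation}\label{Fprime}
F'(s)=\sqrt{\ell^2+\delta^2/s^2}=\sqrt{t_n^2+t_\nu^2\big(|H_0|^2/s^2-1\big)}.
\end{equation}
Linearizing $F$ at $|H_0|$ therefore turns \eqref{energy} into
\begin{equation}\label{linear}
\Ham(Y)=\int_\Sigma\big[t_n(|H_0|-|H|)+(\alpha_{H_0}-\alpha_H)(T_0^\top)\big]d\Sigma.
\end{equation}
This expression is linear in $T_0$, and we use it for every Killing field $\K$.

\section{The small spheres and their embeddings}
Fix $p\in N$ and a future unit timelike vector $e_0$ at $p$. Completing $e_0$ to an orthonormal frame, we identify $T_pN$ with $\R^{3,1}$. Let $x$ be the position vector of the unit sphere $S^2\subset\R^3$, and put $L=e_0+x$. The small sphere $\Sigma_r$ is parametrized by $x\mapsto\exp_p(rL)$. The symbol $O(r^k)$ stands for $r^k$ times a quantity that is smooth in $(r,x)$ up to $r=0$. The metric of $\Sigma_r$ is $\sigma=r^2\tilde\sigma+O(r^4)$, where $\tilde\sigma$ is the round metric. The operators $\tn$, $\tD$, $\dv$ and $\curl$ refer to $\tilde\sigma$.

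Following \cite[(6.1)]{Chen}, let $\mathcal P$ be the set of pairs $(Y,T_0)$, where $T_0$ is an observer and $Y=Y_r$ is a family of isometric embeddings of $\Sigma_r$ of the form
\begin{equation}\label{class}
Y^0=r^3u+O(r^4),\qquad Y^i=rx^i+O(r^3),\qquad Y^4>0.
\end{equation}
As in \cite[Section 6]{Chen}, the \emph{leading order term of the optimal embedding equation} is the requirement that the $r^0$ term of $\dv_\sigma j$ vanish. We shall see that in vacuum it is also the Euler--Lagrange equation of the limiting energy.

\begin{lemma}\label{existence}
Every smooth function $u$ on $S^2$ occurs in \eqref{class} for some family $Y$.
\end{lemma}
\begin{proof}
Given a smooth function $w$, consider the surface $\hat Y=r^3we_0+rx+\sqrt{1+r^2-r^6w^2}\,o$ in the AdS space. Its metric is $r^2\tilde\sigma+O(r^6)$. Let $\lambda=L+O(r)$ be its outgoing null normal with $e_0$-component $1$. We slide the surface along $\lambda$, as in the light cone embeddings of \cite{BLY}. For a diffeomorphism $\phi$ and a function $h$, the map
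\[ Y=\hat Y\circ\phi+rh\,(\lambda\circ\phi) \]
takes values in the AdS space. Since $\lambda$ is orthogonal to $\lambda$, $d\lambda$ and $d\hat Y$, the induced metric is $|d(\hat Y\circ\phi)+rh\,d(\lambda\circ\phi)|^2$, which contains no derivative of $h$. Let $\Psi(r,\phi,h)$ be this metric minus $\sigma$, divided by $r^2$. Then $\Psi$ is a smooth map from a neighborhood of $(0,\mathrm{id},0)$ in $\R\times C^{2,1/2}\times C^{1,1/2}$ to $C^{1,1/2}$, and $\Psi(0,\phi,h)=(1+h)^2\phi^*\tilde\sigma-\tilde\sigma$.

The linearization in $(\phi,h)$ is $(X,h)\mapsto\mathcal L_X\tilde\sigma+2h\tilde\sigma$. Its traceless part is the elliptic conformal Killing operator, which is onto because $S^2$ has no nonzero holomorphic quadratic differentials. Restrict $X$ to the orthogonal complement of the conformal Killing fields. The implicit function theorem then gives a solution $(\phi_r,h_r)$ of $\Psi=0$ depending smoothly on $r$. It is smooth in $x$ as well, since the trace of the equation determines $h$ algebraically and the rest is a first order elliptic system for $\phi$.

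Now $\Psi(r,\mathrm{id},0)=O(r^2)$, and the coefficient of $r^2$ does not involve $w$. Hence $\phi_r=\mathrm{id}+O(r^2)$ and $h_r=r^2h^{(2)}+O(r^3)$, with $h^{(2)}$ independent of $w$. So \eqref{class} holds with $u=w+h^{(2)}$, and $w$ is arbitrary.
\end{proof}

\section{The Hamiltonian of a gauge}
Add to $TN$ an orthogonal line spanned by a section $Z$ with $\langle Z,Z\rangle=-1$. On $\mathcal V=TN\oplus\R Z$, define a metric connection by
\[ \mathcal D_XV=\nabla^N_XV+\langle X,V\rangle Z,\qquad\mathcal D_XZ=X\qquad(X,V\in TN). \]
For the AdS space, $\mathcal D$ is the flat derivative of $\R^{3,2}$ and $Z$ is the position vector. In general the curvature $\cR$ of $\mathcal D$ annihilates $Z$, and
\[ \cR(U,X)V=R(U,X)V+\langle X,V\rangle U-\langle U,V\rangle X, \]
where $R(U,X)=[\nabla^N_U,\nabla^N_X]-\nabla^N_{[U,X]}$. Thus $\cR$ is an algebraic curvature tensor on $TN$ whose Einstein tensor is $8\pi T$. In vacuum, $\cR=W$. We write $W(U,X,V,V')=\langle W(U,X)V,V'\rangle$, and likewise for $\cR$.

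A \emph{gauge} along $\Sigma$ is an oriented isometric trivialization $\mathcal V|_\Sigma\cong\Sigma\times\R^{3,2}$. In a gauge, $\mathcal D=d+\Gamma$ for an $\mathfrak{so}(3,2)$-valued 1-form $\Gamma$. The inclusion of $T\Sigma$ in $\mathcal V$ is the 1-form $\theta=\mathcal DZ$, and $\cR Z=0$ says that
\begin{equation}\label{torsion}
d\theta+\Gamma\wedge\theta=0.
\end{equation}
We define the \emph{Hamiltonian of the gauge} by
\[ \Ham=\int_\Sigma\{\K,\Gamma,\theta\}. \]
Here and below, forms are multiplied by the wedge product in the order written. We orient $\Sigma$ by the orthonormal frames $X_1,X_2$ for which $(n,\nu,X_1,X_2)$ is positive.

An embedding $Y$ as in \eqref{class} determines a gauge, in which $Z,X_a,\nu,n$ become $Y$, $dY(X_a)$, $\nu_0$, $n_0$.

\begin{lemma}\label{embgauge}
In the gauge of $Y$ we have $\Gamma Y=0$, $\Gamma\wedge\theta=0$ and
\begin{equation}\label{data}
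\Gamma^*\wedge\theta=\big[-(|H_0|-|H|)n_0+\alpha_{H_0}-\alpha_H\big]d\Sigma.
\end{equation}
The Hamiltonian of this gauge is $\Ham(Y)$.
\end{lemma}
\begin{proof}
In this gauge $\theta=dY$, while $\theta=\mathcal DZ=dY+\Gamma Y$. So $\Gamma Y=0$, and $\Gamma\wedge\theta=0$ by \eqref{torsion}. On $Y^\perp$, the form $\Gamma$ is $\nabla^N$ minus the connection of the AdS space. For $k_a=\Gamma(X_a)$ this gives
\[ \sum_a\langle k_a\nu,X_a\rangle=|H|-|H_0|,\qquad\sum_a\langle k_an,X_a\rangle=0,\qquad\langle k_a\nu,n\rangle=(\alpha_H-\alpha_{H_0})(X_a). \]
Now \eqref{data} is \eqref{frameid}. Pairing it with $\K Y$ and using \eqref{triple} gives \eqref{linear}.
\end{proof}

The next lemma compares two nearby gauges. From now on, 2-forms on $S^2$ are identified with functions by means of the round area form $dS^2$.

\begin{lemma}\label{change}
Suppose that a gauge along $\Sigma_r$ has $\Gamma=r^2\bar\Gamma+O(r^3)$ and $\theta=r\,dx+O(r^2)$. Let a second gauge be obtained from it by applying $\exp(r^2\gamma+O(r^3))$, and suppose that $\bar\Gamma$ and $\gamma$ take values in $\mathfrak{so}(3,1)$. Then the second gauge has $\bar\Gamma'=\bar\Gamma-d\gamma$. With $\hat\Gamma=\frac12(\bar\Gamma+\bar\Gamma')$, its Hamiltonian is
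\[ \Ham'=\Ham+r^5\int_{S^2}\big\langle\xi,\ \gamma(\hat\Gamma^*\wedge dx)-\gamma^*(\hat\Gamma\wedge dx)\big\rangle dS^2+O(r^6). \]
\end{lemma}
\begin{proof}
Write the transformation as $\exp\chi$, and join the two gauges by $\exp(s\chi)$ for $0\le s\le1$. Then $\partial_s\theta_s=\chi\theta_s$ and $\partial_s\Gamma_s=[\chi,\Gamma_s]-d\chi$. The invariance of the triple product gives
\[ \partial_s\{\K,\Gamma_s,\theta_s\}=-\{[\chi,\K],\Gamma_s,\theta_s\}-\{\K,d\chi,\theta_s\}. \]
Integrating the last term by parts and using \eqref{torsion}, we obtain
\[ \frac{d\Ham_s}{ds}=-\int\big(\{[\chi,\K],\Gamma_s,\theta_s\}+\{\K,\chi,\Gamma_s\wedge\theta_s\}\big). \]
Insert $\chi=r^2\gamma+O(r^3)$, $\Gamma_s=r^2(\bar\Gamma-s\,d\gamma)+O(r^3)$ and $\theta_s=r\,dx+O(r^2)$, and integrate in $s$. The result follows from \eqref{triple} at $y=o$, because $[\gamma,\K]o=\gamma\xi$ and $\gamma$ is skew.
\end{proof}

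\section{The radial gauge}
Identify $\mathcal V_p$ with $\R^{3,2}$ so that $Z(p)=o$, and trivialize $\mathcal V$ by $\mathcal D$-parallel transport along the generators of the cone. We call this the \emph{radial gauge} and denote its Hamiltonian on $\Sigma_r$ by $\Ham_{\rm rad}$. The tangent of a generator is null and geodesic, hence $\mathcal D$-parallel, so it equals $L=e_0+x$ for all $r$. Since $\Gamma(\partial_r)=0$, we have
\begin{equation}\label{transport}
Z=o+rL,\qquad\partial_r\Gamma=\cR(L,\theta),\qquad\partial_r\theta=\mathcal DL=dL+\Gamma L.
\end{equation}
Both $\Gamma$ and $\theta$ vanish at $r=0$. Therefore
\begin{equation}\label{radial}
\Gamma=\frac{r^2}2\cR_p(L,dx)+O(r^3),\qquad\theta=r\,dx+\frac{r^3}6\cR_p(L,dx)L+O(r^4).
\end{equation}

\begin{lemma}\label{flux}
For every $\K$,
\[ \frac{d}{dr}\Ham_{\rm rad}=8\pi\int_{\Sigma_r}T(L,\K Z)\,d\Sigma+\int_{S^2}\big(\{\K,\Gamma,\Gamma L\}-\{\K,\Gamma\wedge\Gamma,L\}\big). \]
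\end{lemma}
\begin{proof}
Differentiate under the integral using \eqref{transport}. By Stokes' theorem,
\[ \int\{\K,\Gamma,dL\}=\int\{\K,d\Gamma,L\}=\int\{\K,\cR-\Gamma\wedge\Gamma,L\}. \]
The terms quadratic in $\Gamma$ are the ones stated. By \eqref{triple}, the curvature terms have the density $\Omega(L,X_1,X_2)$, where $\eta=\K Z$ and $\Omega$ is the 3-form
\[ \Omega(U,V,X)=\langle\eta,\ \cR(U,V)^*X+\cR(V,X)^*U+\cR(X,U)^*V\rangle. \]
In any positive orthonormal frame, $\Omega(e_1,e_2,e_3)$ equals $\cR_{1221}+\cR_{2332}+\cR_{3113}$ when $\eta=e_0$, and $\cR_{1220}+\cR_{1330}$ when $\eta=e_1$, and similarly for $e_2,e_3$. So it is the Einstein tensor $8\pi T(\eta,e_0)$. Hence $\Omega$ is the interior product of the volume form with the vector dual to $-8\pi T(\eta,\cdot)$. As $L$ is a positive multiple of $n+\nu$, this gives $\Omega(L,X_1,X_2)=8\pi T(L,\eta)$.
\end{proof}

Now let $(Y,T_0)\in\mathcal P$. We apply to both $Y$ and $T_0$ the rotation of the $(e_0,o)$-plane that takes $\sqrt{1+r^2}\,o$ to $o+re_0$. Then
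\begin{equation}\label{normal}
Y=o+rL+r^3z+O(r^4),\qquad z\in\R^{3,1},\quad z^0=u.
\end{equation}
The energy is unchanged and $\K$ is replaced by $\K+O(r)$. We shall compute the leading term of $\Ham(Y)$ for every $\K$, so by linearity this replacement has no effect on it. The same is true for any family of isometries of the form $\mathrm{id}+O(r)$. We therefore assume \eqref{normal}, and we put $c=C\cdot x$.

\begin{lemma}\label{compare}
The gauge of $Y$ is obtained from the radial gauge by applying $\exp(r^2\gamma+O(r^3))$, where $\gamma:S^2\to\mathfrak{so}(3,1)$ satisfies
\begin{equation}\label{dz}
dz=\tfrac16\cR_p(L,dx)L+\gamma\,dx.
\end{equation}
Moreover, $|H_0|-|H|=r\bar h+O(r^2)$ for a function $\bar h$ on $S^2$, and
\begin{equation}\label{EH}
8\pi E(\Sigma_r,Y,T_0)=\Ham(Y)+\frac{r^5}{4A}\int_{S^2}c^2\bar h^2\,dS^2+O(r^6).
\end{equation}
\end{lemma}
\begin{proof}
In the radial gauge, $Z-Y$, $\theta-dY$ and $\Gamma\otimes\theta$ are all $O(r^3)$. We have $H=\operatorname{tr}_\sigma\mathcal D\theta-2Z$ and $H_0=\Delta_\sigma Y-2Y$. Thus $H-H_0=O(r)$ and $H_0=-2x/r+O(1)$. In particular, both vectors are spacelike and $|H_0|-|H|=O(r)$. It follows that the frames $(Z,\theta/r,\nu,n)$ and $(Y,dY/r,\nu_0,n_0)$ agree up to $O(r^2)$. The transformation from the first to the second is therefore $\exp(r^2\gamma+O(r^3))$, and $\gamma o=0$ because $Z-Y=O(r^3)$. It takes $\theta$ to $dY$, and the $r^3$ term of this relation is \eqref{dz}.

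Next, $t_n=A+O(r)$, $t_\nu=c+O(r)$ and $|H_0|=2/r+O(1)$. For $s=O(r)$, formula \eqref{Fprime} gives $F'(|H_0|-s)=t_n+\frac{c^2}{2A}rs+O(r^3)$. Integrating from $s=0$ to $s=|H_0|-|H|$, and then over $\Sigma_r$, yields \eqref{EH}.
\end{proof}

\section{The limit in spacetimes with matter}
\begin{theorem}\label{matter}
Let $\Sigma_r$ and $\mathcal P$ be as in Section 4, and let $T$ be evaluated at $p$.
\begin{enumerate}
\item Every $(Y,T_0)\in\mathcal P$ satisfies
\[ \lim_{r\to0}r^{-3}E(\Sigma_r,Y,T_0)=\frac{4\pi}3T(e_0,Ae_0+C). \]
\item If $T(e_0,\cdot)=-\langle V,\cdot\rangle$ with $V$ future timelike, then
\[ \inf_{(Y,T_0)\in\mathcal P}\lim_{r\to0}r^{-3}E(\Sigma_r,Y,T_0)=\frac{4\pi}3\sqrt{-\langle V,V\rangle}, \]
and the infimum is attained at exactly one $(A,C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{change} and \ref{compare} give $\Ham(Y)=\Ham_{\rm rad}+O(r^5)$ and $8\pi E=\Ham(Y)+O(r^5)$. By Lemma \ref{flux} and \eqref{radial},
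\[ \frac{d}{dr}\Ham_{\rm rad}=8\pi r^2\int_{S^2}T(e_0+x,\xi)\,dS^2+O(r^3)=32\pi^2r^2\,T(e_0,\xi)+O(r^3). \]
Since $\Ham_{\rm rad}$ vanishes at $r=0$, this proves (1). By \eqref{observer} and the reversed Cauchy--Schwarz inequality, $-\langle V,\xi\rangle\ge\sqrt{-\langle V,V\rangle}$, with equality only for $\xi=V/\sqrt{-\langle V,V\rangle}$. This $\xi$ comes from an observer, and embeddings exist by Lemma \ref{existence}.
\end{proof}

\section{Computing the Hamiltonian in vacuum}
From now on $T=0$ near $p$, and $W$ and $Q$ are evaluated at $p$. The electric and magnetic parts of $W$ are the symmetric traceless matrices $\cE$ and $\cB$ for which
\begin{equation}\label{EB}
W(e_0,y)=(\cE y,\cB y),\qquad W(y,y')=W(e_0,y\times y')^*\qquad(y,y'\in\R^3).
\end{equation}
The dual $W^*$ is again a Weyl tensor, with parts $(\cB,-\cE)$. Put $\cS_i=\epsilon_{ijk}\cE_{jm}\cB_{km}$. From \eqref{BR} we have $Q_{0000}=|\cE|^2+|\cB|^2$ and $Q_{000i}=2W_{0m0n}W_{0min}=2\cS_i$. We abbreviate
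\[ Q_\xi=Q(e_0,e_0,e_0,\xi)=A(|\cE|^2+|\cB|^2)+2C\cdot\cS. \]
Let $\av$ denote the average over $S^2$. The average of a product of $2m$ coordinate functions is the sum, over all pairings of the indices, of the products of Kronecker symbols, divided by $3\cdot5\cdots(2m+1)$.

\subsection{The Hamiltonian of the radial gauge}
\begin{lemma}\label{radvac}
For every $\K$, $\ \Ham_{\rm rad}=\frac{4\pi}{20}r^5Q_\xi+O(r^6)$.
\end{lemma}
\begin{proof}
Let $X_1$ and $X_2=x\times X_1$ be an orthonormal frame of $S^2$, and put $k_a=W(L,X_a)$. By \eqref{EB}, $k_1^*=-k_2$ and $k_2^*=k_1$. Hence $[k_1,k_2]=0$, and the term $\Gamma\wedge\Gamma$ in Lemma \ref{flux} is $O(r^5)$. By \eqref{radial} and \eqref{triple}, the coefficient of $r^4$ in $\{\K,\Gamma,\Gamma L\}$ is
\[ \tfrac14\langle\xi,k_1^*k_2L-k_2^*k_1L\rangle=\tfrac14\sum_a\langle k_a\xi,k_aL\rangle=\tfrac18Q(L,L,L,\xi). \]
The last equality is \eqref{BR} with $L$ null. Since $Q$ is symmetric and traceless,
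\[ \av Q(L,L,L,\xi)=Q_\xi+\sum_{i=1}^3Q(e_0,e_i,e_i,\xi)=2Q_\xi. \]
Now integrate in $r$.
\end{proof}

\subsection{The gauge transformation}
Write $Jy=x\times y$, and set
\[ \be=\cE x,\qquad\bm=\cB x,\qquad\rho=\be\cdot x,\qquad\mu=\bm\cdot x. \]
Then $\be=\rho x+\frac12\tn\rho$, $\bm=\mu x+\frac12\tn\mu$, $\tD\rho=-6\rho$ and $\tD\mu=-6\mu$. We shall use the two vectors
\begin{align*}
P&=W(e_0,x)L=\rho e_0+\be-J\bm=\rho L+\tfrac12(\tn\rho-J\tn\mu),\\
\hat P&=W(e_0,x)^*L=\mu e_0+\bm+J\be=\mu L+\tfrac12(\tn\mu+J\tn\rho).
\end{align*}
The radial gauge has $\bar\Gamma=\frac12W(L,dx)$. The first Bianchi identity gives $\bar\Gamma\wedge dx=-\frac12W(X_1,X_2)L$, and the same holds for $W^*$. By \eqref{EB}, therefore,
\begin{equation}\label{PP}
\bar\Gamma\wedge dx=-\tfrac12\hat P,\qquad\bar\Gamma^*\wedge dx=\tfrac12P.
\end{equation}
For a map $y:S^2\to\R^3$, write $y=y^\top+y^\perp x$ with $y^\top$ tangent to $S^2$. Its derivative is $\partial_Xy=\tn_Xy^\top+y^\perp X+\big((\tn y^\perp-y^\top)\cdot X\big)x$. So every map $k=(b,\omega):S^2\to\mathfrak{so}(3,1)$ satisfies
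\begin{equation}\label{dk}
dk\wedge dx=(\curl b^\top)e_0+(\dv\omega^\top+2\omega^\perp)x+\omega^\top-\tn\omega^\perp.
\end{equation}
Here $\curl\tn=0$, $\dv J\tn=0$ and $\curl J\tn=\tD$.

\begin{lemma}\label{gamma}
Write $u=\frac13\rho+v$. After a rotation of $Y$ by an angle $O(r^2)$, the map $\gamma=(b,\omega)$ of Lemma \ref{compare} is
\[ b=\tfrac12\be+\tfrac16J\bm+\tn v-\tfrac12(\tD v)x,\qquad\omega=\tfrac12(\bm-J\be). \]
In the gauge of $Y$, we have $\bar\Gamma'\wedge dx=0$ and
\begin{equation}\label{Xi}
\Xi:=\bar\Gamma'^*\wedge dx=-\rho e_0-\tfrac13J\bm+\tfrac12\tn(\tD+2)v.
\end{equation}
In particular, $\bar h=\rho$.
\end{lemma}
\begin{proof}
Lemma \ref{embgauge} shows that $\bar\Gamma'\wedge dx=0$, that $\Xi$ has no component along $x$, and that its $e_0$-component is $-\bar h$. The first fact says $d\gamma\wedge dx=-\frac12\hat P$. By \eqref{dk}, the spatial part of this equation is
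\[ \dv\omega^\top+2\omega^\perp=-\tfrac12\mu,\qquad\omega^\top-\tn\omega^\perp=-\tfrac14(\tn\mu+J\tn\rho). \]
One solution is $\omega=\frac12\mu x+\frac14(\tn\mu-J\tn\rho)=\frac12(\bm-J\be)$. A solution of the homogeneous system has $\omega^\top=\tn\omega^\perp$ and $(\tD+2)\omega^\perp=0$, so it is a constant vector. We remove this constant by rotating $Y$, which does not change $u$.

For $X$ tangent to $S^2$ we have $W(L,X,L,e_0)=-\langle P,X\rangle$. The $e_0$-component of \eqref{dz} therefore reads $\tn u=\frac1{12}(\tn\rho-J\tn\mu)+b^\top$, that is,
\[ b^\top=\tfrac14\tn\rho+\tfrac1{12}J\tn\mu+\tn v. \]
Finally, apply \eqref{dk} to $\gamma^*=(\omega,-b)$ to get
\[ \Xi=\tfrac12P-d\gamma^*\wedge dx=\tfrac12P-(\curl\omega^\top)e_0+(\dv b^\top+2b^\perp)x+b^\top-\tn b^\perp. \]
The component along $x$ is $-\rho+\tD v+2b^\perp$, so $b^\perp=\frac12(\rho-\tD v)$. This determines $b$. Substituting $b$ and $\curl\omega^\top=\frac32\rho$ gives \eqref{Xi}.
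\end{proof}

\subsection{The Hamiltonian of an embedding}
The function $\rho c$ is the sum of the spherical harmonics
\[ q_1=\tfrac25\,C\cdot\be,\qquad q_3=\rho c-q_1, \]
of degrees one and three. From $\tD(\rho c)=2\tn\rho\cdot\tn c-8\rho c$ we obtain
\begin{equation}\label{q3}
\dv(\rho\tn c)+\tfrac12\tD(\rho c)=(\tD+2)(\rho c)=-10q_3.
\end{equation}

\begin{proposition}\label{hamvac}
For every $Y$ as in \eqref{class} and every $\K$,
\[ \frac{\Ham(Y)}{4\pi r^5}=\frac1{45}Q_\xi+\frac A{90}|\cE|^2+\av\Big[\frac A4v\tD(\tD+2)v-10q_3v\Big]+O(r). \]
\end{proposition}
\begin{proof}
Suppose first that $v=0$. We apply Lemma \ref{change} to the radial gauge and the gauge of $Y$. By \eqref{PP} and \eqref{Xi}, $\hat\Gamma^*\wedge dx=\frac14P+\frac12\Xi$ and $\hat\Gamma\wedge dx=-\frac14\hat P$. So the integrand in that lemma is $\frac14\langle\xi,U\rangle$, where
\begin{gather*}
U=\gamma\big(-\rho e_0+\be-\tfrac53J\bm\big)+\gamma^*\big(\mu e_0+\bm+J\be\big),\\
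\gamma=\big(\tfrac12\be+\tfrac16J\bm,\ \tfrac12\bm-\tfrac12J\be\big).
\end{gather*}
Under $x\mapsto-x$, the fields $\be,\bm$ are odd and $J\be,J\bm,\rho,\mu$ are even. The even part of $U$ is thus
\[ \big(\tfrac12|\be|^2-\tfrac12|J\be|^2+\tfrac12|\bm|^2-\tfrac5{18}|J\bm|^2\big)e_0-\be\times\bm+J\be\times J\bm-\tfrac16\rho J\bm-\tfrac12\mu J\be. \]
We have $\av|\be|^2=\frac13|\cE|^2$ and $\av|J\be|^2=\frac15|\cE|^2$, and likewise for $\bm$. Since $J\be\times J\bm=(x\cdot(\be\times\bm))x$, we also have
\[ \av(\be\times\bm)=\tfrac13\cS,\qquad\av(J\be\times J\bm)=\tfrac1{15}\cS,\qquad\av(\rho J\bm)=-\av(\mu J\be)=\tfrac2{15}\cS. \]
Therefore $\av U=(\frac1{15}|\cE|^2+\frac19|\cB|^2)e_0-\frac29\cS$, and
\[ \tfrac14\av\langle\xi,U\rangle=-\tfrac1{36}Q_\xi+\tfrac A{90}|\cE|^2. \]
Adding the term $\frac1{20}Q_\xi$ from Lemma \ref{radvac} proves the case $v=0$.

For general $v$, Lemma \ref{existence} provides a second embedding with $v=0$, and we apply Lemma \ref{change} to its gauge and the gauge of $Y$. By Lemma \ref{gamma}, the transformation between them is generated by the pure boost $(\tn v-\frac12(\tD v)x,\,0)$. This time $\hat\Gamma\wedge dx=0$ and $\hat\Gamma^*\wedge dx=-\rho e_0-\frac16J\tn\mu+\frac14\tn(\tD+2)v$. The integrand is
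\[ -A\,\tn v\cdot\big(\tfrac14\tn(\tD+2)v-\tfrac16J\tn\mu\big)-\rho\big(\tn v\cdot\tn c-\tfrac12c\tD v\big). \]
Integration by parts and \eqref{q3} give the last term of the proposition.
\end{proof}

\section{The limit in vacuum spacetimes}
For an observer $T_0$, define
\begin{equation}\label{uT}
u_{T_0}=\frac13\rho+\frac{q_3}{6A}.
\end{equation}

\begin{proposition}\label{general}
Let $(Y,T_0)\in\mathcal P$ and $w=u-u_{T_0}$. Then
\begin{equation}\label{limit}
\lim_{r\to0}r^{-5}E(\Sigma_r,Y,T_0)=\frac1{90}\Big[Q_\xi+\frac{A^2-|C|^2}{2A}|\cE|^2\Big]+\frac A{32\pi}\int_{S^2}w\tD(\tD+2)w\,dS^2,
\end{equation}
and $\dv_\sigma j=-\frac12\tD(\tD+2)w+O(r)$.
\end{proposition}
\begin{proof}
Substitute Proposition \ref{hamvac} and $\bar h=\rho$ into \eqref{EH}. We have $v=w+q_3/(6A)$ and $\tD(\tD+2)q_3=120q_3$, so completing the square gives
\[ \lim_{r\to0}r^{-5}E=\frac1{90}Q_\xi+\frac A{180}|\cE|^2+\frac1{2A}\av\Big[\frac14\rho^2c^2-\frac56q_3^2\Big]+\frac A8\av\big[w\tD(\tD+2)w\big]. \]
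Now
\[ \av(\rho^2c^2)=\tfrac1{105}\big(2|\cE|^2|C|^2+8|\cE C|^2\big),\qquad\av q_1^2=\tfrac4{75}|\cE C|^2, \]
and $\av q_3^2=\av(\rho^2c^2)-\av q_1^2$. Hence
\[ \av\big[\tfrac14\rho^2c^2-\tfrac56q_3^2\big]=\tfrac56\av q_1^2-\tfrac7{12}\av(\rho^2c^2)=-\tfrac1{90}|\cE|^2|C|^2, \]
which proves \eqref{limit}.

In \eqref{fj} we have $f=r\rho/A+O(r^2)$ and $\delta=-2c/r+O(1)$. As 1-forms on $S^2$, $T_0^\top=r\tn c+O(r^2)$, and by \eqref{data} and \eqref{Xi},
\[ \alpha_{H_0}-\alpha_H=r^2\big(\tfrac12\tn(\tD+2)v-\tfrac16J\tn\mu\big)+O(r^3). \]
Therefore
\[ \dv_\sigma j=-\frac1A\Big[\dv(\rho\tn c)+\frac12\tD(\rho c)\Big]-\frac12\tD(\tD+2)v+O(r), \]
and the second assertion follows from \eqref{q3}.
\end{proof}

The leading order term of the optimal embedding equation is thus $\tD(\tD+2)w=0$. The operator $\tD(\tD+2)$ is nonnegative, so the solutions are exactly the minimizers of \eqref{limit} for the given observer. We arrive at the main result.

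\begin{theorem}\label{vacuum}
Suppose that $T=0$ near $p$, and let $\Sigma_r$ and $\mathcal P$ be as in Section 4.
\begin{enumerate}
\item For every observer $T_0$, some pair $(Y(T_0),T_0)\in\mathcal P$ solves the leading order term of the optimal embedding equation. Every such pair satisfies
\[ \lim_{r\to0}r^{-5}E(\Sigma_r,Y(T_0),T_0)=\frac1{90}\Big[Q(e_0,e_0,e_0,Ae_0+C)+\frac{A^2-|C|^2}{2A}\sum_{m,n}W_{0m0n}^2\Big]. \]
\item If the dual vector of $Q(e_0,e_0,e_0,\cdot)$ is timelike, then
\[ \inf_{(Y,T_0)\in\mathcal P}\lim_{r\to0}r^{-5}E(\Sigma_r,Y,T_0)=\inf_{(A,C)\in\mathbb H^3}\frac1{90}\Big[Q(e_0,e_0,e_0,Ae_0+C)+\frac{\sum_{m,n}W_{0m0n}^2}{2A}\Big]. \]
The infimum is attained at exactly one $(A,C)$, and this point lies in $\mathbb H^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{existence} gives an embedding with $u=u_{T_0}$, so (1) follows from Proposition \ref{general}. For (2), it remains to minimize the bracket in \eqref{limit}. The hypothesis means that $2|\cS|<|\cE|^2+|\cB|^2$, and in particular $W\ne0$. For fixed $C$ the bracket is then strictly increasing in $A$. By \eqref{observer}, we need only consider $A=\sqrt{1+|C|^2}$, and all such $(A,C)$ come from observers. There the bracket equals
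\[ |\cE|^2\Big(A+\frac1{2A}\Big)+|\cB|^2A+2C\cdot\cS. \]
The sum of the first two terms is convex and strictly increasing in $A\ge1$, and $A$ is strictly convex in $C$. So this is a strictly convex function of $C\in\R^3$. It is at least $(|\cE|^2+|\cB|^2-2|\cS|)|C|$, so it has a unique minimizer.
\end{proof}

\begin{remark}
For the observers with $\xi=\cosh s\,e_0$ from Section 2, the limit in (1) is proportional to $A=\cosh s$, whereas the expression in \cite[Theorem 12.1(1)]{Chen} is not when $\cE\neq0$. The intermediate results \cite[Lemma 9.3 and Propositions 9.1, 10.1, 11.1]{Chen} do give contributions homogeneous of degree one in $(A,C)$. The factor $A^2-|C|^2$ is lost when they are summed by the computation of \cite{CWY1}, in which the observer is a unit vector.
\end{remark}

\begin{remark}
Our sign for $\alpha_H$ is that of \cite{CWY2}. The connection form in \cite[Section 3]{Chen} has the opposite sign, and the Killing field \cite[(2.1)]{Chen} takes the value $-\xi$ at $o$. These two signs cancel in \eqref{energy}. The coefficient $Y_0^{(3)}$ in \cite[Lemma 8.2]{Chen} equals $-u_{T_0}$, so it agrees with \eqref{uT} after the $y^0$-axis is reversed.
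\end{remark}

\begin{thebibliography}{99}
\bibitem{Bel} L. Bel, \emph{Introduction d'un tenseur du quatri\`eme ordre}, C. R. Acad. Sci. Paris 248 (1959), 1297--1300.
\bibitem{BLY} J. D. Brown, S. R. Lau and J. W. York, \emph{Canonical quasilocal energy and small spheres}, Phys. Rev. D 59 (1999), 064028.
\bibitem{Chen} P.-N. Chen, \emph{Small sphere limit of the quasi-local energy with anti de-Sitter space reference}, arXiv:1802.00877.
\bibitem{CWY1} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Evaluating small sphere limit of the Wang--Yau quasi-local energy}, Comm. Math. Phys. 357 (2018), 731--774.
\bibitem{CWY2} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{Quasi-local energy with respect to de Sitter/anti-de Sitter reference}, Comm. Anal. Geom. 28 (2020), 1489--1531.
\bibitem{CWY3} P.-N. Chen, M.-T. Wang and S.-T. Yau, \emph{The Minkowski formula and the quasi-local mass}, arXiv:1804.08216.
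\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.
\bibitem{FST} X.-Q. Fan, Y. Shi and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. 17 (2009), 37--72.
\bibitem{HS} G. T. Horowitz and B. G. Schmidt, \emph{Note on gravitational energy}, Proc. Roy. Soc. London Ser. A 381 (1982), 215--224.
\bibitem{LY} J.-L. Liu and C. Yu, \emph{Chen--Nester--Tung quasi-local energy and Wang--Yau quasi-local mass}, arXiv:1604.05302.
\bibitem{MM} S. W. MacDowell and F. Mansouri, \emph{Unified geometric theory of gravity and supergravity}, Phys. Rev. Lett. 38 (1977), 739--742.
\bibitem{SN} L. L. So and J. M. Nester, \emph{Gravitational energy-momentum in small regions according to the tetrad-teleparallel expressions}, arXiv:0811.4231.
\bibitem{Sz1} L. B. Szabados, \emph{On certain quasi-local spin-angular momentum expressions for small spheres}, arXiv:gr-qc/9901068.
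\bibitem{Sz2} L. B. Szabados, \emph{Quasi-local energy-momentum and angular momentum in general relativity}, Living Rev. Relativ. 12 (2009), 4.
\bibitem{JW} J. Wang, \emph{The small sphere limit of quasilocal energy in higher dimensions along lightcone cuts}, arXiv:2001.08485.
\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.
\bibitem{Yu} P. P. Yu, \emph{The limiting behavior of the Liu--Yau quasi-local energy}, arXiv:0706.1081.
\end{thebibliography}

\end{document}
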